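\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Interior $C^2$ estimate in dimension two]
{An elementary proof of the interior $C^2$ estimate for the
Monge-Amp\`ere equation in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the purely interior $C^2$ estimate for the planar Monge-Amp\`ere
equation with H\"older continuous right hand side, using only the second
derivative test and one explicit barrier. The bound is exponential in
$\sup|u|$, which is the optimal rate.
\end{abstract}

\maketitle

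\section{Introduction}

Let $u$ be a convex solution of
\begin{equation}\label{MA}
  \det D^2u=f\quad\text{in } B_R=B_R(0)\subset\mathbb R^2,
\end{equation}
where $0<C_0^{-1}\le f\le C_0$. We normalise $u$ by $u(0)=0$ and $Du(0)=0$,
and put
\[
  M=R^{-2}\sup_{B_R}|u|.
\]
A \emph{purely interior} $C^2$ estimate is a bound for $|D^2u(0)|$ in terms of
$M$ and $f$, with no information on the boundary values of $u$.

The first such estimate is due to Heinz \cite{H59}, and Pogorelov's example
\cite{P} shows that there is none in higher dimensions. Explicit bounds were
found by Warren and Yuan \cite{WY} for constant $f$, and by Chen, Han and Ou
\cite{CHO} for $f\in C^{1,1}$. For $f\in C^\alpha$, Liu
\cite[Theorem 1.1]{Liu} proved that
\begin{equation}\label{Liuest}
  |D^2u(0)|\le C_1\big(M^2e^{C_2M^2}+1\big),
\end{equation}
where $C_2$ depends only on $C_0$, while $C_1$ depends also on $\alpha$ and the
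H\"older norm of $f$. His proof passes through the partial Legendre transform.
It relies on the planar $C^{1,\alpha}$ estimate and the Schauder estimate
\cite[Theorems 12.4 and 6.2]{GT}, and on an integral estimate for the modulus
of convexity. Recently Hung, Liu and Trudinger \cite[Theorem 1.1]{HLT} treated
the quadratic Hessian equation with Dini data in all dimensions by a
three-point maximum principle. In the plane their argument is another proof of
\eqref{Liuest}, again with a quadratic exponent.

Here we give a short proof that uses no elliptic regularity theory and no
result from the papers above. It also improves the exponent. Throughout,
$|D^2u|$ is the largest eigenvalue of $D^2u$, and $[f]_\alpha$ is the H\"older
seminorm of $f$ in $B_R$.

\begin{theorem}\label{mainthm}
Let $u\in C^2(B_R)$ be a convex solution of \eqref{MA} with $u(0)=0$ and
$Du(0)=0$. Suppose that $f\ge C_0^{-1}>0$ and $f\in C^\alpha(B_R)$, where
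$0<\alpha<1$. Then
\begin{equation}\label{mainest}
  |D^2u(0)|\le C_1M^2e^{16\sqrt{C_0}\,M},
\end{equation}
where $C_1=256\sqrt{C_0}\,\exp\big(17+4C_0R^\alpha[f]_\alpha/\alpha\big)$.
\end{theorem}

Since $16\sqrt{C_0}\,M\le 1+64C_0M^2$, the theorem implies \eqref{Liuest} with
$C_2=64C_0$. The H\"older norm enters in the scale invariant form
$R^\alpha[f]_\alpha$, which is also how it must be read in \eqref{Liuest}; see
\S\ref{s23}.

To prove the theorem we work on a sublevel set, on whose boundary we may assume
$u=0$. We compare $u$ at a point $x$ with its chord between the two points
$x-p|u(x)|e_1$ and $x+q|u(x)|e_1$, and show that the difference is at most
$|u(x)|g(pq)$ for an explicit concave function $g$. If this failed, three second
derivative tests at the worst triple would contradict the continuity assumption
on $f$. Letting $p=q\to0$ bounds $|u|u_{11}$. An explicit barrier then shows that
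the sublevel set can be taken at height $e^{-CM}$.

The closest earlier works are \cite{Liu} and \cite{HLT}. As in \cite{Liu}, we
first bound $D^2u(0)$ in terms of the modulus of convexity and then estimate
that modulus. Three-point maximum principles go back to Korevaar \cite{K} and
Ishii and Lions \cite{IL}. Their use for the present equation, with a movable
middle point and a concave profile that absorbs the oscillation of $f$, is due
to \cite{HLT}, where Steps 1 and 2 below have counterparts. Lemma \ref{lemC2} is
an explicit planar form of a known Pogorelov-type estimate; see Caffarelli
\cite{C90}, Jian and Wang \cite{JW}, and \cite[Theorem 1.2]{HLT}, the last of
which is proved by localising the three-point principle on sublevel sets.

Our simplification lies in the test function. The two lengths are measured in
units of $|u(x)|$, and the profile depends only on their product. The direction
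of the chord can then stay fixed, and no separate localisation term is needed.
The first order identities, the trace estimate and the reflected variation of
\cite[\S2]{HLT} all drop out, and the only linear algebra left is completing a
square.

\section{Proof of the theorem}

In \S\ref{s21} we bound $|D^2u(0)|$ in terms of the minimum $m$ of $u$ on a
circle. In \S\ref{s22} we bound $m$ from below and deduce \eqref{mainest}.

\subsection{Interior $C^2$ estimate}\label{s21}

If $u$ is convex and $\det D^2u=f>0$, then $D^2u$ is positive definite, and
\begin{equation}\label{square}
  u_{\zeta\zeta}=\frac{f}{u_{11}}
  +u_{11}\Big(\zeta_1+\frac{u_{12}}{u_{11}}\Big)^2
  \qquad\text{for every vector }\zeta=(\zeta_1,1).
\end{equation}
We shall assume that
\begin{equation}\label{dini}
  |\log f(x)-\log f(y)|\le\omega(|x-y|),\qquad
  I:=\int_0^1\frac{\omega(r)}{r}\,dr<\infty,
\end{equation}
where $\omega$ is continuous, nondecreasing and concave, with $\omega(0)=0$.
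The H\"older case is $\omega(r)=Ar^\alpha$, for which $I=A/\alpha$.

\begin{lemma}\label{lemC2}
Let $\Omega\subset B_1$ be a convex domain, and let
$u\in C^2(\Omega)\cap C(\overline\Omega)$ be a convex solution of
$\det D^2u=f>0$, with $f$ satisfying \eqref{dini}. If $u=0$ on $\partial\Omega$
and $|Du|\le1$ in $\Omega$, then
\[
  |u|\,|D^2u|\le 4e^{16+4I}\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Put $\eta=-u$, so that $0<\eta\le\dist(\cdot,\partial\Omega)\le1$ in $\Omega$.
The hypotheses are invariant under rotations, so it suffices to bound
$\eta u_{11}$. For $0\le\tau\le1$ define $\eps$ and $g$ by
\[
  \eps(\tau)=\omega(\sqrt\tau)+4\sqrt\tau,\qquad
  g(0)=0,\qquad
  g'(\tau)=2\exp\Big(2\int_\tau^1\frac{\eps(s)}{s}\,ds\Big).
\]
Then
\begin{equation}\label{gprop}
  2\le g'\le g'(0)=2e^{16+4I},\qquad
  \tau g''=-2\eps g'<0\quad\text{for }\tau>0.
\end{equation}
For $x\in\overline\Omega$ and $p,q\in[0,1]$ let
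\[
  a=x-p\,\eta(x)e_1,\quad b=x+q\,\eta(x)e_1,\quad
  \lambda=\frac{q}{p+q},\quad \mu=\frac{p}{p+q},\quad \tau=pq.
\]
Thus $a,b\in\overline\Omega$ and $x=\lambda a+\mu b$. Our test function is
\begin{equation}\label{Z}
  Z(x,p,q)=\lambda u(a)+\mu u(b)-u(x)-\eta(x)g(\tau),
\end{equation}
with $Z=0$ if $p=q=0$. We claim that $Z\le0$. This proves the lemma, since
taking $p=q$, dividing by $p^2$ and letting $p\to0$ gives
$\frac12\eta^2u_{11}\le\eta g'(0)$.

By convexity and $|Du|\le1$,
\begin{equation}\label{lip}
  0\le\lambda u(a)+\mu u(b)-u(x)\le(\lambda p+\mu q)\eta(x),\qquad
  \lambda p+\mu q=\frac{2\tau}{p+q}\le\sqrt\tau.
\end{equation}
In particular $Z$ is continuous on $\overline\Omega\times[0,1]^2$. Suppose that
it has a positive maximum $Z_0$, attained at $(x,p,q)$, and write
$\sigma=\sqrt\tau$. By \eqref{gprop} and \eqref{lip} we have $\eta(x)>0$,
$\tau>0$ and
\begin{equation}\label{small}
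  2\tau\le g(\tau)<\frac{2\tau}{p+q}\le\sigma.
\end{equation}
Hence $p+q<1$. The maximum is therefore interior, and $a,x,b\in\Omega$. Below,
$\eta$ and its derivatives are evaluated at $x$, and $\eps,g,g',g''$ at $\tau$.

\medskip
\noindent\emph{Step 1: moving an endpoint.}
Fix $x$ and $p$. As a function of $q$,
\[
  (p+q)(Z-Z_0)=qu(a)+pu(x+q\eta e_1)-(p+q)\big(u(x)+Z_0+\eta g(pq)\big)
\]
attains its maximum value $0$. Differentiating twice and dividing by $p\eta$,
we get
\[
  \eta u_{11}(b)\le 2g'+p(p+q)g''\le 2g'+\tau g''=2g'(1-\eps).
\]
The same argument applies to $a$, so
\begin{equation}\label{ends}
  \eta u_{11}(a)\le 2g'e^{-\eps},\qquad \eta u_{11}(b)\le 2g'e^{-\eps}.
\end{equation}

\medskip
\noindent\emph{Step 2: moving the middle point.}
Fix $a$ and $b$, and let $x$ move between them. Then $\lambda u(a)+\mu u(b)$ is
affine in $x_1$, the rest of $Z$ is $\eta(1-g(\tau))$, and
$\eta^2\tau=(x_1-a_1)(b_1-x_1)$. Differentiate $Z$ and this identity twice in
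$x_1$. With $Y=\eta\tau_1$ we obtain
\begin{align*}
  0&\ge(1-g)\eta\eta_{11}-2g'\eta_1Y-g''Y^2-g'\eta^2\tau_{11},\\
  -\eta^2\tau_{11}&=2+4\eta_1Y+2\tau\eta_1^2+2\tau\eta\eta_{11}.
\end{align*}
Substitute the second line into the first and discard the term
$2g'\tau\eta_1^2\ge0$. Since $\eta_{11}=-u_{11}(x)$ and $|\eta_1|\le1$,
\[
  (1+2\tau g'-g)\,\eta u_{11}(x)
  \ge 2g'+2g'\eta_1Y+|g''|Y^2
  \ge 2g'-\frac{(g')^2}{|g''|}
  =2g'\Big(1-\frac{\tau}{4\eps}\Big).
\]
Concavity of $g$ gives $\tau g'\le g$, so $1+2\tau g'-g\le1+\sigma$ by
\eqref{small}. Also $\eps\ge4\sigma$ and $\sigma<1$, so
$1-\tau/(4\eps)\ge1-\sigma/16\ge(1+\sigma)^{-1}$. Therefore
\begin{equation}\label{middle}
  \eta u_{11}(x)\ge 2g'e^{-2\sigma}.
\end{equation}

\medskip
\noindent\emph{Step 3: moving the line.}
Fix $p$ and $q$, and let $x$ move in the direction
$\xi=(-u_{12}(x)/u_{11}(x),1)$. The points $a$ and $b$ then have velocities
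\[
  \zeta=\xi-p\eta_\xi e_1,\qquad \zeta'=\xi+q\eta_\xi e_1,
\]
and accelerations $pu_{\xi\xi}(x)e_1$ and $-qu_{\xi\xi}(x)e_1$. Thus
$Z_{\xi\xi}\le0$ reads
\[
  \lambda u_{\zeta\zeta}(a)+\mu u_{\zeta'\zeta'}(b)
  \le\big(1-g+\mu q\,u_1(b)-\lambda p\,u_1(a)\big)u_{\xi\xi}(x).
\]
By \eqref{lip} and $|Du|\le1$, the factor in parentheses is at most $1+\sigma$.
Each of $\xi,\zeta,\zeta'$ has second component $1$, and the square in
\eqref{square} vanishes for $\xi$ at $x$. Hence
\begin{equation}\label{line}
  \lambda\frac{f(a)}{u_{11}(a)}+\mu\frac{f(b)}{u_{11}(b)}
  \le e^{\sigma}\frac{f(x)}{u_{11}(x)}.
\end{equation}

\medskip
Inserting \eqref{ends} and \eqref{middle} into \eqref{line}, we find
\[
  \lambda f(a)+\mu f(b)\le e^{3\sigma-\eps}f(x)<e^{-\omega(\sigma)}f(x).
\]
On the other hand $|a-x|\le p$ and $|b-x|\le q$. By \eqref{dini}, \eqref{lip}
and the concavity of $\log$ and $\omega$,
\[
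  \log\frac{\lambda f(a)+\mu f(b)}{f(x)}
  \ge-\lambda\omega(p)-\mu\omega(q)
  \ge-\omega(\lambda p+\mu q)\ge-\omega(\sigma).
\]
This contradiction shows that $Z\le0$.
\end{proof}

For the next two statements, let $u\in C^2(B_2)$ be a convex solution of
$\det D^2u=f>0$, and let
\begin{equation}\label{setting}
  u(0)=0,\qquad 0\le u\le H\ \text{ in }B_2,\qquad m=\min_{\partial B_1}u.
\end{equation}
Note that $m>0$, because $D^2u$ is positive definite.

\begin{corollary}\label{cor}
If $f$ satisfies \eqref{dini}, then $|D^2u(0)|\le 4e^{16+4I}H^2/m$.
\end{corollary}

\begin{proof}
By convexity $|Du|\le H$ in $B_1$. Apply Lemma \ref{lemC2} to $(u-m)/H$ in
$\Omega=\{x\in B_1:u(x)<m\}$, and evaluate at the origin. The right hand side
becomes $f/H^2$, which satisfies \eqref{dini} with the same $\omega$.
\end{proof}

\subsection{Modulus of convexity}\label{s22}

The next lemma quantifies the strict convexity theorem of Aleksandrov
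\cite{A42} and Heinz \cite{H59}. Barriers of the type $x_1\log x_1$ are familiar
for the Monge-Amp\`ere equation; see for instance \cite[\S5]{Le}.

\begin{lemma}\label{lemm}
If $f\ge C_0^{-1}$, then $m\ge c\,e^{-1-H/c}$, where $c=1/(4\sqrt{C_0})$.
\end{lemma}

\begin{proof}
Rotate so that $u(0,1)=m$. By convexity, $u(0,x_2)\le m$ for $0\le x_2\le1$.
The square $Q=(0,1)^2$ has closure in $B_2$. In $Q$ let
\[
  w=m+Hx_1+c\,x_1\log\frac{x_1}{\sin\pi x_2}.
\]
Then
\[
  w_{11}=\frac{c}{x_1},\qquad w_{12}=-c\pi\cot\pi x_2,\qquad
  w_{22}=\frac{c\pi^2x_1}{\sin^2\pi x_2},
\]
so $\det D^2w=c^2\pi^2<f$. Thus $u-w$ has no local maximum in $Q$, for at such
a point we would have $0\le D^2u\le D^2w$.

Next, $w\ge m+Hx_1+cx_1\log x_1$. This lower bound tends to $m\ge u$ on the side
$x_1=0$, and to $m+H\ge u$ on the side $x_1=1$. At all other points of
$\partial Q$, $w$ tends to $+\infty$. Hence $\limsup(u-w)\le0$ at every boundary
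point, and so $u\le w$ in $Q$. For $t=e^{-1-H/c}$ this gives
\[
  0\le u(t,\tfrac12)\le w(t,\tfrac12)=m-ct.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We may assume $M<\infty$. The function $4R^{-2}u(Rx/2)$ satisfies
\eqref{setting} with $H=4M$, and has the same Hessian at the origin as $u$. Its
right hand side $f(Rx/2)$ is at least $C_0^{-1}$, and satisfies \eqref{dini} with
$\omega(r)=C_0R^\alpha[f]_\alpha\,r^\alpha$. By Corollary \ref{cor} and Lemma
\ref{lemm},
\begin{equation}\label{final}
  |D^2u(0)|\le 4e^{16+4I}\,\frac{H^2}{c}\,e^{1+H/c}
  =256\sqrt{C_0}\,e^{17+4I}M^2e^{16\sqrt{C_0}\,M},
\end{equation}
where $I=C_0R^\alpha[f]_\alpha/\alpha$. This is \eqref{mainest}.
\end{proof}

\subsection{Remarks}\label{s23}

\begin{itemize}
\item[(i)]
H\"older continuity was used only to verify \eqref{dini}. Thus \eqref{final}
holds whenever $f\ge C_0^{-1}$ and $f(Rx/2)$ satisfies \eqref{dini}, and the Dini
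case needs no further argument.

\item[(ii)]
The linear exponent in \eqref{mainest} is optimal, as is already known for
constant $f$; see \cite{WY}. For an explicit example, let $0<\delta<1$ and
$\rho=(x_1^2+\delta^2\cos^2x_2)^{1/2}$, and set
\[
  u=x_1\arsinh\frac{x_1}{\delta\cos x_2}-\rho+\delta\quad\text{in }B_1.
\]
Then $u(0)=0$, $Du(0)=0$, and
\[
  u_{11}=\frac1\rho,\qquad u_{12}=\frac{x_1\tan x_2}{\rho},\qquad
  u_{22}=\frac{\rho}{\cos^2x_2}-\frac{\delta^2\sin^2x_2}{\rho}.
\]
So $u$ is convex and $\det D^2u=1$. As $\delta\to0$ we have $u_{11}(0)=1/\delta$,
while $M=\log(1/\delta)+O(1)$.

\item[(iii)]
For $R\le1$ the factor $R^\alpha$ in $C_1$ can be omitted. For large $R$ it
cannot, either in \eqref{mainest} or in \eqref{Liuest}. Indeed, if $u$ is a
smooth solution in $\overline B_1$, then $R^2u(x/R)$ has the same $M$ and the same
Hessian at the origin, and the unweighted H\"older seminorm of its right hand
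side tends to zero as $R\to\infty$. An unweighted estimate would therefore bound
$|D^2u(0)|$ by $M$ and $C_0$ alone. By approximation, this is ruled out by
Wang's examples \cite{W95} of solutions that are not $C^{1,1}$ although $f$ lies
between two positive constants.
\end{itemize}

\end{document}
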